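# Volume-preserving classification of isolated singularities, and spectral determination of degenerate wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martynchuk and Vũ Ngọc classified planar Hamiltonians of type $A_k$ up to symplectomorphism. We extend both their energy-preserving and their fibration-preserving classifications to every singularity of finite Milnor number, in every dimension, in the smooth and real-analytic categories. We also prove their conjecture that the symplectic invariants of an $A_{2\ell-1}$ minimum are determined by the semiclassical spectrum.

## 1. Introduction

Let $n\ge2$. A *pair* $(f,\omega)$ consists of two germs at $0\in\mathbb R^n$: a volume form $\omega$, and a function $f$ with $f(0)=0$, $df(0)=0$ whose Jacobian ideal $J_f$ has finite codimension $\mu$. For $n=2$ this is a Hamiltonian system with one degree of freedom. All objects are smooth, or all are real-analytic.

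Two pairs are *equivalent* if $\phi^*\omega'=\omega$ and $f'\circ\phi=f$ for a diffeomorphism germ $\phi$. They are *fibre-equivalent* if the second condition is weakened to $d(f'\circ\phi)=u\,df$ with $u(0)\neq0$. A hat denotes Taylor series. If $f$ has a local extremum at $0$, its *volume germ* is
$$v_\omega(t)=\int_{|f|\le t}|\omega|,\qquad t\ge0 .$$

### Previously known results

- Morse singularities were classified in all dimensions by Colin de Verdière and Vey [CV].
- For holomorphic isolated singularities, Françoise [F] obtained the normal form $\sum c_i(f)e_i$, which is unique under diffeomorphisms tangent to the identity.
- Roche [R] announced a computation of the smooth relative cohomology of germs of finite codimension. This is the infinitesimal part of the smooth problem.
- The most general complete real classification of degenerate pairs that I know is that of Martynchuk and Vũ Ngọc [MV], for $n=2$ and $f=\xi^2\pm x^k$.
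- Spectral determination is known for one-dimensional Morse symbols [V] and for Schrödinger operators [C], under the hypotheses of those papers. For general symbols with an $A_{2\ell-1}$ minimum, $\ell\ge2$, it is conjectured in [MV, §5].

### Results

Given $n$-forms $e_1,\dots,e_\mu$ spanning a space $\mathcal E$, and a germ $c(t)=\sum c_i(t)e_i$ with values in $\mathcal E$, put $\omega_c=\sum c_i(f)e_i$.

**Theorem A.** *Every right-equivalence class of finite Milnor number contains a polynomial $f$ with the following property. There are polynomial forms $e_1=dx,e_2,\dots,e_\mu$ such that $K=\{\kappa\in O(n):f\circ\kappa=f\}$ acts on their span through a finite group $\Gamma$, and:*

1. *Every pair $(f,\omega)$ is equivalent to some $(f,\omega_c)$ with $c_1(0)\ne0$.*
2. *In the analytic category, and in the smooth category when $f$ has no extremum, $(f,\omega_c)$ and $(f,\omega_{c'})$ are equivalent if and only if $\hat c\in\Gamma\hat c'$.*
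3. *In the smooth category with an extremum, they are equivalent if and only if $\hat c\in\Gamma\hat c'$ and their volume germs agree. With $\hat c$ fixed, the volume germ can be changed by any flat function, and only by a flat function.*

Let $r$ be the least integer with $f^r\in J_f$. Recall that $r\le n$ (Briançon–Skoda), and that $r=1$ exactly for quasi-homogeneous singularities (K. Saito). Let
$$K^\pm=\{\kappa\in O(n): f\circ\kappa=\epsilon_\kappa f,\ \epsilon_\kappa=\pm1\}.$$

**Theorem B.** *Every right-left equivalence class of finite Milnor number contains a polynomial $f$ with the following property. There are analytic forms $e_1,\dots,e_\mu$ with $K^\pm$-invariant span such that the action $c(t)\mapsto\kappa^*c(\epsilon_\kappa t)$ factors through a finite group $\Gamma^\pm$, and:*

1. *Every pair $(f,\omega)$ is fibre-equivalent to some $(f,\omega_c)$ in which $c_1=\pm1$ if $r=1$, and $c_1$ is a polynomial of degree at most $r-2$ with $c_1(0)\neq0$ if $r\ge2$.*
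2. *Two such normal forms are fibre-equivalent if and only if $\hat c\in\Gamma^\pm\hat c'$. This holds in both categories, also at an extremum.*

In the plane, therefore, $c_1$ is always a constant, and it is a modulus exactly when $f$ is not quasi-homogeneous.

Call a Weyl operator $P=\mathrm{Op}_\hbar(p_\hbar)$ on $L^2(\mathbb R)$ a *degenerate well* if:

- $p_\hbar$ is real and $p_\hbar\sim H+\hbar^2p_2+\hbar^4p_4+\cdots$ in $S(m)$, for an order function $m\ge1$;
- $H\ge m/C$ outside a compact set, and $H>0$ away from $0$;
- $H(0)=0$, and $H$ has type $A_{k-1}$ at $0$, with $k=2\ell\ge4$.

Let $E_0(\hbar)\le E_1(\hbar)\le\cdots$ be its low eigenvalues.

**Theorem C.** *Let $P,P'$ be degenerate wells with $E_j-E_j'=O(\hbar^\infty)$ for each fixed $j$. Then $(H,d\xi\wedge dx)$ and $(H',d\xi\wedge dx)$ are formally equivalent. They are analytically equivalent if $H,H'$ are analytic near $0$. They are smoothly equivalent if, for each small $E>0$, the numbers of eigenvalues below $E$ also differ by $o(\hbar^{-1})$.*

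So the spectrum below any fixed small positive energy, modulo $O(\hbar^\infty)$, determines all the symplectic invariants. The case $p_\hbar=H$ is the conjecture of [MV] for minima. No genericity is assumed, and the terms $p_{2j}$ may be unknown. The Schrödinger result does not imply this, because quantizing the reduction of $H$ to $\xi^2+V(x)$ creates unknown terms of order $\hbar^2$.

The new statements are Theorems B and C and the exact equivalence relation in Theorem A. The proof of Theorem A combines ideas of Françoise, Roche, Jänich and Wall.

**A correction.** For $H=\xi^2+x^4$, the arXiv version of [MV] states that both germs $c_0,c_2$ in $(c_0(H)+xc_1(H)+x^2c_2(H))\,d\xi\wedge dx$ are smooth invariants. In fact only their Taylor series and one combination of them are. The fibre integrals of $1$ and $x^2$ are $a_0t^{-1/4}$ and $a_2t^{1/4}$, with $a_0,a_2>0$. For flat $\chi$, the form
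$$\bigl(1+\chi(H)(a_0x^2-a_2\sqrt H)\bigr)\,d\xi\wedge dx$$
has the same Taylor series and volume germ as $d\xi\wedge dx$. By Proposition 5 below, the two forms are equivalent.

## 2. Symmetries

Let $\mathfrak m$ be the maximal ideal. We use three classical facts. Their real versions follow from the complex ones or have the same proofs.

- **(F1)** $\mathfrak m^\mu\subset J_f$, and $f$ is $(\mu+1)$-determined in each category [AGV].
- **(F2)** If $\vartheta$ is a formal form of degree less than $n$ and $df\wedge\vartheta=0$, then $\vartheta=df\wedge\theta$ for some $\theta$ (de Rham's division lemma).
- **(F3)** For analytic $f$, the module $\mathcal B=\Omega^n/df\wedge d\Omega^{n-2}$ is free of rank $\mu$ over $\mathbb R\{t\}$, where $t$ acts as $f$. Its $\mathfrak m$-adic and $t$-adic topologies agree, and its formal analogue is $\hat{\mathcal B}=\mathcal B\otimes\mathbb R[[t]]$ [B, Se].

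A *symmetry* of $f$ is a pair $(\phi,h)$ of formal diffeomorphisms with $f\circ\phi=h\circ f$. It is *strict* if $h=\mathrm{id}$. A *path* is a family $(\phi_s,h_s)$, $s\in[0,1]$, of symmetries starting at the identity, with coefficients smooth in $s$.

Along a path put $Y_s=(d\phi_s)^{-1}\dot\phi_s$, $b_s=\dot h_s/h_s'$ and $\vartheta_s=i_{Y_s}\phi_s^*\omega$. Then
$$Y_sf=b_s(f),\qquad \tfrac d{ds}\phi_s^*\omega=d\vartheta_s,\qquad df\wedge\vartheta_s=b_s(f)\,\phi_s^*\omega. \tag{1}$$
Integrating in $s$ and using (F2), we see that **the endpoint of a strict path acts trivially on $\hat{\mathcal B}$.**

The use of maximal compact subgroups in the next lemma follows Jänich [J] and Wall [W].

**Lemma 1.** *Up to right equivalence, we may assume that $f$ is a polynomial and that every strict symmetry is $\kappa\circ\phi_1$, with $\kappa\in K$ and $\phi_1$ the endpoint of a strict path. Up to right-left equivalence, the same holds for all symmetries, with $K^\pm$ and arbitrary paths.*

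*Proof.* We prove the second statement. For the first, keep $h=\mathrm{id}$ throughout.

Let $p=\mu+1$, and let $G$ be the group of pairs of $p$-jets with $j^p(f\circ\phi)=j^p(h\circ f)$. It is real algebraic, so it has finitely many components. A maximal compact subgroup $K_0$ meets all of them.

The average of $d\phi(0)^{-1}\circ\phi$ over $K_0$ conjugates its action on the source to a linear one, which we may take orthogonal. Do the same on the target. In the new coordinates replace $f$ by its Taylor polynomial of degree $p$, using (F1). Then $K_0\subset K^\pm$.

An element $(X,a\partial_t)$ of the Lie algebra of $G$ satisfies $Xf-a(f)\in\mathfrak m^{p+1}\subset\mathfrak m^2J_f$. We can therefore arrange $Xf=a(f)$ without changing the linear part of $X$.

Every element of $G$ is an element of $K_0$ times a product of exponentials. Hence every symmetry is a product of an element of $K^\pm$, exponentials of such corrected fields, and a symmetry $(\psi,g)$ tangent to the identity. Finally, $\log\psi^*$ and $\log g^*$ are formal vector fields intertwined by $f^*$, so $(\psi,g)$ is also an exponential. Multiplying all the fields by $s$ gives the path. ∎

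Fix such an $f$. By (F3), polynomial forms of some bounded degree surject onto $\mathcal B/t\mathcal B$, and the kernel consists of forms vanishing at $0$. By compactness of $K$, respectively $K^\pm$, this kernel has an invariant complement $\mathcal E$, with a basis $e_1=dx,e_2,\dots,e_\mu$ such that $e_i(0)=0$ for $i>1$.

By Nakayama's lemma this is a basis of $\mathcal B$ and of $\hat{\mathcal B}$. The identity component of the compact group consists of endpoints of strict paths, so it acts trivially on $\mathcal E$. This gives the finite groups $\Gamma$ and $\Gamma^\pm$.

**Lemma 2 (Moser's method).** *Let $\omega_0,\omega_1$ be volume forms that agree at $0$. If $\omega_1-\omega_0=d\vartheta$ with $df\wedge\vartheta=0$ and $\vartheta(0)=0$, then $(f,\omega_0)$ and $(f,\omega_1)$ are equivalent.*

*Proof.* Put $\omega_s=\omega_0+s\,d\vartheta$ and define $X_s$ by $i_{X_s}\omega_s=-\vartheta$. Then $X_s(0)=0$ and $X_sf=0$, and the flow of $X_s$ pulls $\omega_s$ back to $\omega_0$. ∎

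## 3. Flat forms and the proof of Theorem A

Choose a small $R>0$ and a large $M$ such that, for $0<|x|\le2R$,
$$|x|^M\le|\nabla f|\le1,\qquad\text{and}\qquad df\wedge d|x|^2\ne0\ \text{ whenever }|f(x)|\le|x|^M. \tag{2}$$
This is possible by Łojasiewicz's inequality. Indeed, by curve selection, the set $\{df\wedge d|x|^2=0\}$ meets $\{f=0\}$ only at $0$ near the origin.

In discussing extrema we assume a minimum, replacing $f$ by $-f$ if necessary. A closed component of a nonsingular level bounds a region containing a local extremum of $f$, which must be $0$. So there are no such components if $f$ has no extremum.

At a minimum, the small positive levels are connected. Two components would be nested, and there would be a critical point between them. Applying (2) where $|x|$ is largest on the level gives
$$t\le|x|\le t^{1/M}\quad\text{on }\{f=t\}. \tag{3}$$
Write $T_\eta(t)=\int_{f=t}\eta/df$ for the fibre integral of an $n$-form.

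**Lemma 3.** *At a minimum, each derivative of $T_\eta$ is bounded by a power of $1/t$. If $\eta$ is flat, so is $T_\eta$. If $\eta$ is a volume form, then $|T_\eta|\ge ct^{n-1}$.*

*Proof.* With $Z=\nabla f/|\nabla f|^2$ we have $T_\eta^{(j)}=T_{L_Z^j\eta}$. The level encloses a ball of radius $t$, so its area is at least $ct^{n-1}$. Its area is at most $Ct^{-M}$, because $\int_{f=t}|\nabla f|=\int_{f\le t}\Delta f$. Now use (2) and (3). ∎

The next lemma belongs to the cohomological problem considered by Roche [R]. We give a direct proof.

**Lemma 4.** *Let $\eta$ be a flat $n$-form. If $f$ has an extremum, assume $T_\eta=0$. Then $\eta=d\vartheta$ near $0$, with $\vartheta$ flat and $df\wedge\vartheta=0$.*

*Proof.* For a small scale $\rho$ put $\delta=\rho^{M+2}$ and $\tau=\rho^M\delta/2$. Call a family of forms *negligible* if each $C^j$ norm is uniformly $O(\rho^\infty)$.

*Charts.* For $\rho\le|p|\le R$, take positively oriented orthonormal coordinates centred at $p$, with first axis along $\nabla f(p)$. Replace the first coordinate by $(f-f(p))/|\nabla f(p)|$. By (2), this gives a chart $(w_1,w')$ on $B(p,\rho^{M+1})$ with differential $I+O(\rho)$. All derivatives of the chart and of its inverse are bounded by powers of $1/\rho$.

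Fix a bump function $\chi$ of integral one in the unit ball of $\mathbb R^{n-1}$, and put
$$\beta_p=\delta^{1-n}\chi(w'/\delta)\,df\wedge dw'.$$
If $G$ is supported within $\tau$ of $f(p)$, then $G(f)\beta_p$ is supported in $B(p,2\delta)$ and has fibre integral $G$.

*Transport.* A *piece at $p$* is a negligible form $\eta_p$ supported in $B(p,2\delta)\cap\{|f-f(p)|\le\tau\}$. Let $G$ be its fibre integral. Suppose $q$ lies in the same component of $\{f=f(p),\ \rho\le|x|\le R\}$ as $p$.

Take a shortest chain $p=p_0,\dots,p_m=q$ in this component with steps at most $\delta$. Nonconsecutive points are more than $\delta$ apart, so $m=O(\delta^{-n})$. Write
$$\eta_p-G(f)\beta_q=(\eta_p-G(f)\beta_{p_0})+\sum_iG(f)(\beta_{p_i}-\beta_{p_{i+1}}).$$
Each summand is supported in a coordinate cube of size $O(\delta)$ and has zero fibre integral. The compactly supported Poincaré lemma in the variables $w'$ writes it as $d(df\wedge\theta)$, losing only powers of $\rho$ in each norm. Hence
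$$\eta_p-G(f)\beta_q=d\vartheta_p,\qquad df\wedge\vartheta_p=0, \tag{4}$$
where $\vartheta_p$ is negligible and vanishes near $0$.

*No extremum.* Cut $\eta$ into parts supported in the shells $2^{-i-1}\le|x|\le2^{-i+1}$, with $i$ large. For the $i$-th shell put $\rho=2^{-(i+1)M}$, and split that part into $O(\rho^{-C})$ pieces at points $p$ of the shell.

Each such $p$ can be joined, as required above, to a point $q$ with $|q|=R$. If $|f(p)|\ge|p|^M$, the level avoids $\{|x|<\rho\}$ and has no closed component. Otherwise, (2) shows that $|x|$ has no critical point on the level in $\{|x|\ge|p|\}$. In both cases the term $G(f)\beta_q$ in (4) vanishes on $\{|x|<R/2\}$.

*Minimum.* Use a partition of unity in $t$ whose members $\psi$ are supported within $\tau$ of values $t_0\in[2\rho,4\rho]$. Here $\rho$ is dyadic, and there are $O(\rho^{-C})$ members at each scale. By (3), $\psi(f)\eta$ is negligible.

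The charts show that its support lies within $\delta$ of the connected level $\{f=t_0\}$. Split it into $O(\rho^{-C})$ pieces at points of that level, and transport all of them to one point $q$. The terms $G(f)\beta_q$ cancel, since $\sum G=\psi T_\eta=0$.

In both cases the sum of all the $\vartheta_p$ converges in $C^\infty$. It is flat because each term vanishes near $0$, and it is the required $\vartheta$. ∎

**Proposition 5.** *Let $\omega_0,\omega_1$ be volume forms with the same class in $\hat{\mathcal B}$. Then $(f,\omega_0)$ and $(f,\omega_1)$ are fibre-equivalent. They are equivalent, provided that in the smooth extremal case their volume germs agree. In that case the volume germs always differ by a flat function.*

*Proof.* The analytic case follows from (F3) and Lemma 2.

In the smooth case, Borel's theorem gives $\omega_1-\omega_0=df\wedge d\theta+\eta$ with $\eta$ flat. At an extremum, $T_{df\wedge d\theta}=0$ by Stokes' theorem, so the volume germs differ by a flat function. They agree exactly when $T_\eta=0$. Lemmas 4 and 2 now give the statement on equivalence.

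It remains to remove a flat difference $v_1-v_0$ of volume germs by a fibre-equivalence. Put $v_s=(1-s)v_0+sv_1$ and $a_s=-(v_1-v_0)/v_s'$. By Lemma 3, $a_s$ is flat. Its flow $h_s$ satisfies $v_s\circ h_s=v_0$.

The field $a_s(f)Z$ is smooth and flat. Its time-one map $\phi$ satisfies $f\circ\phi=h_1\circ f$ and $\hat\phi=\mathrm{id}$. So $\phi^*\omega_1$ has the same formal class and the same volume germ as $\omega_0$. ∎

**Proof of Theorem A.** At a minimum, adding $\pm w'/T_{dx}$ to $c_1$ adds a prescribed flat function $w$ to the volume germ. This correction is flat by Lemma 3. Together with Proposition 5, this proves the last sentence of part 3.

Given $\omega$, expand its class in the basis $e_i$. In the smooth case realize the coefficients by Borel's theorem, and at an extremum correct the volume germ as above. Proposition 5 gives part 1.

If $(f,\omega_c)$ and $(f,\omega_{c'})$ are equivalent, even formally, then Lemma 1 and (1) give $\hat c\in\Gamma\hat c'$. The volume germ is clearly invariant. Conversely, apply the appropriate element of $K$ and then Proposition 5. ∎

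With (F1), the proof also gives the following.

**Corollary 6.** *Formally equivalent pairs are equivalent, provided that in the smooth extremal case their volume germs agree.*

## 4. Proof of Theorem B

A reparametrization of $f$ generally mixes the coefficients $c_i$. We find one coefficient that transforms on its own.

**Lemma 7.** *There are $\alpha>0$ and an $\mathbb R\{t\}$-linear map $\Pi:\mathcal B\to\mathbb R\{t\}$ such that*
$$\Pi(g\,dx)(0)=g(0),\qquad t\,\Pi(d\vartheta)=(t\partial_t+\alpha-1)\,\Pi(df\wedge\vartheta), \tag{5}$$
*and $\Pi(\kappa^*\omega)(t)=\det\kappa\cdot\Pi(\omega)(\epsilon_\kappa t)$ for $\kappa\in K^\pm$.*

*Proof.* In the cohomology of the complex Milnor fibre there is a convergent expansion [AGV, vol. II]
$$[\omega/df]=\sum_{\beta\ge\alpha}t^{\beta-1}t^{\mathcal N}s_\beta(\omega).$$
Here $\alpha>0$ is the least spectral number, and $-2\pi i\mathcal N$ is the logarithm of the unipotent part of the monodromy. The flat section $s_\beta(\omega)$ lies in the generalized eigenspace $H_\beta$ for $e^{-2\pi i\beta}$. We use two known facts.

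First, $\alpha$ has multiplicity one, and the $V$-filtration on the Jacobian algebra consists of ideals [JKSY, §1]. Thus $s_\alpha$, which factors through that algebra, has the maximal ideal as its kernel. So $s_\alpha(g\,dx)=g(0)s_\alpha(dx)$ and $s_\alpha(dx)\ne0$.

Second, up to an invertible polynomial in $\mathcal N$, the image of $s_\alpha$ is the last nonzero step $F^pH_\alpha$ of the Hodge filtration. Also, $\mathcal N$ is a morphism of mixed Hodge structures of type $(-1,-1)$, up to a scalar [SS]. Strictness gives $F^pH_\alpha\cap\operatorname{Im}\mathcal N=\mathcal NF^{p+1}H_\alpha=0$. Hence $s_\alpha(dx)\notin\operatorname{Im}\mathcal N$.

Choose a complex cycle $\gamma$ that annihilates $\operatorname{Im}\mathcal N$ and the other generalized eigenspaces, and takes the value $1$ on $s_\alpha(dx)$. Then $t^{1-\alpha}\int_{\gamma(t)}\omega/df$ is a convergent power series. It satisfies (5), by the formula $\frac d{dt}\int_\gamma\vartheta=\int_\gamma d\vartheta/df$. On real forms, take real parts of the coefficients.

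Linearity and (5) are preserved when $\Pi(\omega)(t)$ is replaced by $\det\kappa\cdot\Pi(\kappa^*\omega)(\epsilon_\kappa t)$. Average over the finitely many components of $K^\pm$. ∎

Replace $e_1$ by $dx/\Pi(dx)(f)$, and then replace $e_i$ by $e_i-\Pi(e_i)(f)e_1$ for $i>1$. This change of basis is $K^\pm$-equivariant, and now $\Pi(\omega_c)=c_1$. By (F3), $\Pi$ extends continuously to formal forms.

Let $\mathcal L$ be the group of germs $h$ with $h'(0)>0$ if $r=1$, and with $h=t+O(t^r)$ if $r\ge2$. It acts on functions by
$$h^\star g=(g\circ h)\,(h/t)^{\alpha-1}h'.$$

**The transformation law.** Along any path, (1) gives $b_s(f)\in J_f$. So $t^r$ divides $b_s$, and $h_s\in\mathcal L$. By (1) and (5), $g_s=\Pi(\phi_s^*\omega)$ satisfies
$$\dot g_s=t^{-1}(t\partial_t+\alpha-1)(b_sg_s).$$
The family $h_s^\star g_0$ satisfies the same triangular system. Therefore
$$\Pi(\phi_s^*\omega)=h_s^\star\Pi(\omega). \tag{6}$$

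**Lifting $\mathcal L$** (compare [Ma]). Choose an analytic field $X$ with $Xf=f^r$. Its flow preserves the isolated critical point, so $X(0)=0$. For $h\in\mathcal L$, the isotopy $(1-s)t+sh(t)$ is generated by a field $t^ra_s(t)\partial_t$. The flow of $a_s(f)X$ is a path whose endpoint $\sigma(h)$ satisfies $f\circ\sigma(h)=h\circ f$. The construction works in all three categories, depends smoothly on parameters, and gives $\sigma(\mathrm{id})=\mathrm{id}$.

**The orbits of $\mathcal L$.** Every $g$ with $g(0)\neq0$ is uniquely $\pm u^\star1$ with $u'(0)>0$, namely with
$$u(t)=t\,\Bigl|\alpha\int_0^1g(ts)s^{\alpha-1}ds\Bigr|^{1/\alpha}.$$
The action becomes $u\mapsto u\circ h$. For a fixed sign, $u\bmod t^r$ and $g\bmod t^{r-1}$ determine each other. So $\mathcal L$ acts freely, and each orbit contains exactly one $c_1$ of the form stated in Theorem B.

**Existence.** Apply a suitable $\sigma(h)$ to normalize $\Pi(\omega)$. In the smooth case, realize the formal $h$ by Borel's theorem. Then choose $c$ representing the resulting class, with $c_1$ exactly the normalized polynomial, and apply Proposition 5.

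**Uniqueness.** Let $\phi$ be a fibre-equivalence between two normal forms. Put $u_0=f\circ\hat\phi$, so that $du_0=u_1\,df$. Differentiating and using (F2) repeatedly gives series $u_j$ with $du_j=u_{j+1}df$ for all $j$.

Put $h=\sum u_j(0)t^j/j!$. By induction on $p$, all the series $u_j-h^{(j)}(f)$ lie in $\mathfrak m^p$. Thus $(\hat\phi,h)$ is a symmetry.

The group $K^\pm$ preserves the set of normal forms. By Lemma 1 we may therefore assume that $(\hat\phi,h)$ is the endpoint of a path $(\phi_s,h_s)$. By (6) and the description of the orbits, $h=\mathrm{id}$. Then $\sigma(h_s)^{-1}\circ\phi_s$ is a strict path ending at $\hat\phi$, so $\hat c=\hat c'$. The converse is Proposition 5. ∎

## 5. Proof of Theorem C

From now on $k=2\ell\ge4$, $N=\ell+1$, and $L=-\partial_x^2+x^k$. The eigenvalues $\lambda_j\asymp(j+1)^{2k/(k+2)}$ of $L$ are simple.

For a formal perturbation $V$ by polynomial differential operators, let $\Lambda_j(V)$ be the Rayleigh–Schrödinger series. It is the unique formal eigenvalue of $L+V$ that starts at $\lambda_j$ and has an eigenvector with Schwartz coefficients. Write $\langle U\rangle_j$ for its linear term in the direction $U$, and $\Lambda_j''$ for its second differential.

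The main step is the following proposition, proved in §6.

**Proposition 8.** *Let $a,b$ be odd integers. Let $A,B,U$ be real polynomials whose exponents are congruent modulo $k+2$ to $k+a$, $k+b$, $k+a+b$ respectively. Suppose that $A,B\ne0$ and that $\deg A,\deg B\not\equiv-1\pmod k$. Then $\Lambda_j''(A,B)+\langle U\rangle_j\ne0$ for some $j$.*

**Preparation.** We use the standard Weyl calculus [DS]. Replace $P$ by $\chi(P)$, where $\chi$ is nondecreasing, equals the identity below a small positive energy, and is eventually constant. This puts the symbol in $S(1)$. It preserves the low eigenvalues, the Taylor series at $0$, and the evenness of the expansion in $\hbar$.

After a linear symplectic change, the quadratic part of $H$ is a multiple of $\xi^2$. The curve $\partial_\xi H=0$ is locally $\xi=g'(x)$, with $g\in C_c^\infty$. Conjugation by $e^{ig/\hbar}$ moves it to $\xi=0$. Evenness is preserved because $(g(x)-g(y))/(x-y)$ is symmetric in $x$ and $y$.

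Give $x,\xi,\hbar$ the weights $1,\ell,N$. After a symplectic dilation,
$$\hat p_\hbar=\nu(\xi^2+x^k)+\text{terms of weight greater than }k,\qquad\nu>0.$$
Put $\hbar=\varepsilon^N$ and rescale $x$ by $\varepsilon$. Then $P/(\nu\varepsilon^k)$ becomes an operator $P_\varepsilon$, with an expansion $L+V$, $V=\sum_{m\ge1}\varepsilon^mV_m$, on Schwartz functions.

**Eigenvalue expansions.** We claim that
$$E_j\sim\nu\varepsilon^k\Lambda_j(V). \tag{7}$$
Truncated formal eigenvectors are quasimodes, so each series on the right is the expansion of some eigenvalue.

To identify the index, note that $H\ge c\bigl(\frac{\xi^2}{1+\xi^2}+\frac{x^k}{1+x^k}\bigr)$. The Fefferman–Phong inequality says that a nonnegative symbol in $S(1)$ has quantization at least $-C\hbar^2$. With $D_x=-i\partial_x$, it gives
$$P_\varepsilon\ge c'\Bigl(\frac{D_x^2}{1+\varepsilon^kD_x^2}+\frac{x^k}{1+\varepsilon^kx^k}\Bigr)-C\varepsilon^2.$$
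As $\varepsilon\to0$, normalized eigenfunctions with bounded eigenvalues are therefore tight in position and in frequency. They are precompact in $L^2$, and their limits are eigenfunctions of $L$. So bounded eigenvalues accumulate only at the $\lambda_j$, and by orthogonality at most one tends to each. This proves (7). In particular $E_0$ determines $k$ and $\nu$.

**Quantum normal form.** Modulo Poisson brackets with $H_0=\xi^2+x^k$, every weighted homogeneous polynomial in $(x,\xi)$ is a combination of monomials $x^i$ with $i\not\equiv-1\pmod k$ [MV, §3].

The Moyal bracket acts on $\mathbb R[[x,\xi,\hbar^2]]$, lowers total weight by $N$, and equals the Poisson bracket modulo $\hbar^2$. Induct on the weight, and within each weight on the power of $\hbar^2$. Conjugating by exponentials of generators of weight $N+m$, $m\ge1$, we can arrange that
$$V_m\in\operatorname{span}_{\mathbb R}\{x^i:\ i+j(k+2)=k+m\text{ for some }j\ge0,\ \ i\not\equiv-1\ (\mathrm{mod}\ k)\}. \tag{8}$$
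These conjugations do not change $\Lambda_j$. At $\hbar=0$ they are formal symplectomorphisms. So the terms with $j=0$ in (8) give a formal symplectic normal form of $H/\nu$.

**Comparison.** Let $V,V'$ satisfy (8), with $\Lambda_j(V)=\Lambda_j(V')$ for all $j$. Split $V=F+O$ and $V'=F'+O'$ into even and odd parts in $x$. Let
$$\varepsilon^aA,\qquad\varepsilon^bB,\qquad\varepsilon^cU$$
be the leading terms of $O+O'$, $O-O'$ and $F-F'$. A zero series has order $\infty$. By (8), $a$ and $b$ are odd when finite.

By reflection, $\Lambda_j(F+O)$ is even in $O$. Hence every term of $\Lambda_j(F+O)-\Lambda_j(F+O')$ involves both $O+O'$ and $O-O'$. This gives
$$0=\tfrac12\varepsilon^{a+b}\bigl(\Lambda_j''(A,B)+O(\varepsilon)\bigr)+\varepsilon^c\bigl(\langle U\rangle_j+O(\varepsilon)\bigr).$$

If $a+b$ is finite and $a+b\le c$, this contradicts Proposition 8, applied with $2U$ or with $0$.

If $c<a+b$, then $\langle U\rangle_j=0$ for all $j$, so $\operatorname{Tr}(Ue^{-\tau L})=0$. But for even $d$ the standard heat asymptotics give $\operatorname{Tr}(x^de^{-\tau L})\sim C_d\,\tau^{-1/2-(d+1)/k}$ as $\tau\to0$, with $C_d>0$. This forces $U=0$, a contradiction.

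Hence $a+b=c=\infty$, which means $V'(x)=V(\pm x)$. Since $(x,\xi)\mapsto(-x,-\xi)$ is symplectic, $H$ and $H'$ are formally equivalent. By Weyl's law, the counting hypothesis gives equal volume germs. Corollary 6 completes the proof. ∎

## 6. Proof of Proposition 8

We use a Wronskian identity to pass from the spectrum of $L$ to an eigenvalue problem on a complex contour, where odd perturbations act at first order. Functional relations of this kind go back to Sibuya [Si] and Voros [Vo].

Suppose the conclusion fails. Work over $\mathcal R=\mathbb C[s,t]/(s^2,t^2)$, and put
$$Q=Q_0+sA+tB+stU,\qquad Q_0=x^k-\lambda.$$
By parity, $\langle A\rangle_j=\langle B\rangle_j=0$. So our assumption says:

$(*)$ For each $\lambda=\lambda_j$, the equation $y''=Qy$ has an $\mathcal R$-valued Schwartz solution that is nonzero modulo $(s,t)$.

### Step 1. Reducing the degree

Put $\mathcal D_Qv=vQ'+2v'Q-\frac12v'''$. If $\delta^2=0$, the invertible map $y\mapsto y+\delta(vy'-\frac12v'y)$ takes solutions for $Q$ to solutions for $Q+\delta\mathcal D_Qv$. For polynomial $v$ it preserves $(*)$.

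The leading term of $\mathcal D_{Q_0}x^j$ is $(k+2j)x^{k-1+j}$. Using $\delta=s,t,st$ in turn, we reach
$$Q=Q_0+\sum_{i=0}^{k-2}z_i(\lambda,s,t)x^i,\qquad z_i\in(s,t)\mathcal R[\lambda].$$
The coefficients of $s$ and $t$ now differ from $A$ and $B$ by elements of $\mathcal D_{Q_0}\mathbb C[x,\lambda]$.

Give $x,\lambda,s,t$ the degrees $1,k,-a,-b$ in $\mathbb Z/(k+2)$. The original $Q$ is homogeneous of degree $k$, and the reduction preserves this.

### Step 2. Wronskians

Let $\zeta=e^{i\pi/N}$. We use the following results of Sibuya [Si, Theorems 6.1 and 19.1, and §26]; see also [Sh, §2].

The equation $y''=(x^k+\sum_{i\le k-2}z_ix^i-\lambda)y$ has a normalized solution $Y(x;z,\lambda)$. It is entire in all variables, real for real arguments, and exponentially decreasing in $|\arg x|<\pi/2N$, locally uniformly in the parameters. For $z=0$ it is asymptotic to $x^{-\ell/2}e^{-x^N/N}$. For fixed $z$, both $Y(0)$ and $Y'(0)$ have order $\frac12+\frac1k<1$ in $\lambda$. The functions
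$$Y_j=Y\bigl(\zeta^{-j}x;(\zeta^{j(i+2)}z_i)_i,\zeta^{2j}\lambda\bigr),\qquad j\in\mathbb Z/2N,$$
solve the same equation. The Wronskian of $Y_j$ and $Y_{j+1}$ is the exponential of a polynomial in $z$.

Substitute $z=z(\lambda,s,t)$ to obtain $\mathcal R$-valued solutions, with Wronskians $W_{i,j}(\lambda,s,t)$. A superscript $0$ denotes the value at $s=t=0$. Then $W_{j,j+1}\in\mathcal R[\lambda]$, and $W^0_{j,j+1}$ is constant. Homogeneity gives
$$W_{i+1,j+1}(\lambda,s,t)=\zeta^{-1}W_{i,j}(\zeta^2\lambda,\zeta^as,\zeta^bt). \tag{9}$$
Write $C=W_{1,N}=C^0+sC_s+tC_t+stC_{st}$. Since $a$ and $b$ are odd, applying (9) $N$ times gives $W_{0,N+1}=C(\lambda,-s,-t)$. The Plücker identity therefore reads
$$W_{0,N}W_{1,N+1}-W_{0,1}W_{N,N+1}=C(\lambda,s,t)\,C(\lambda,-s,-t). \tag{10}$$

### Step 3. A polynomial constraint

At $\lambda=\lambda_j$, both $Y_0$ and $Y_N$ have zero Wronskian with the solution in $(*)$. So both are $\mathcal R$-multiples of it, and $W_{0,N}(\lambda_j,s,t)=0$. The zeros of $W^0_{0,N}$ are the $\lambda_j$, and they are simple. Hence $W_{0,N}/W^0_{0,N}$ is entire. We show that it is a polynomial.

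For small real $z$, let $\Delta(z,\lambda)$ be the Wronskian of $Y_0$ and $Y_N$. It has order less than one, with simple zeros at the eigenvalues of $L_z=L+\sum z_ix^i$. By Hadamard's theorem,
$$\partial_\lambda\log\Delta=-\operatorname{Tr}(L_z-\lambda)^{-1}.$$

Since $\lambda_j/j\to\infty$, there are arbitrarily large circles centred at $0$ at distance at least one from the spectrum of $L$. The operator $L^{-1}$ is trace class, and $x^iL^{-1}$ is bounded for $i\le k$. So the $z$-derivatives of the trace at $z=0$ are polynomially bounded on these circles and on the negative axis.

Integrate from $\lambda=0$ along the negative axis and then around each circle. This gives polynomial bounds for the $z$-derivatives of $\log\Delta$ at $z=0$, and hence for $W_{0,N}/W^0_{0,N}$, on the circles. Thus this quotient lies in $\mathcal R[\lambda]$. By (9), so does $W_{1,N+1}/W^0_{1,N+1}$.

At a zero of $C^0$, equation (10) shows that $W^0_{0,N}W^0_{1,N+1}$ equals the constant $W^0_{0,1}W^0_{N,N+1}$. Taking the coefficient of $st$ in (10), we obtain **a polynomial $q$ such that**
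$$C_s(\lambda)C_t(\lambda)=q(\lambda)\quad\text{whenever }C^0(\lambda)=0. \tag{11}$$

Write $y_1,y_N$ for the unperturbed solutions. At a zero of $C^0$ they are proportional. Differentiating the Wronskian with respect to $s$ and $t$ gives
$$C_s=\int A\,y_1y_N\,dx,\qquad C_t=\int B\,y_1y_N\,dx, \tag{12}$$
along a contour from the decay sector of $y_N$ to that of $y_1$. The changes made in Step 1 contribute nothing, because $(\mathcal D_{Q_0}v)y^2$ is the derivative of the Wronskian of $y$ and $vy'-\frac12v'y$.

We now find zeros of $C^0$ tending to infinity at which both integrals in (12) are nonzero and tend to zero. This contradicts (11).

### Step 4. The contour

For large $\sigma>0$ put
$$\lambda=\zeta^{-1}\sigma^k,\qquad x=\sigma e^{i\pi/2N}u,\qquad h=\sigma^{-N}.$$
The unperturbed equation becomes $h^2y''=-(1+u^k)y$. The solution $y_1$ decays in $0<\arg u<\pi/N$, and $y_N(u)=\overline{y_1(-\bar u)}$.

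Let $S(u)=\int_0^u(1+v^k)^{1/2}dv$ on the plane slit along the rays $u^k\le-1$, and let $\beta=\int_0^1\sqrt{1-v^k}\,dv$.

By the Schwarz–Christoffel formula, $S$ is univalent on $|\arg u|<\pi/k$. Its image is bounded by the segments $[0,\beta e^{\pm i\pi/k}]$ and by the half-lines from their ends in the directions $\pm ie^{\pm i\pi/k}$. The image thus contains the triangle with vertices $0,\beta e^{\pm i\pi/k}$. By rotation, $S^{-1}$ is defined on the regular polygon with vertices $\beta u$, where $u^k=-1$.

Put $u_+=e^{i\pi/k}$, $u_-=-\bar u_+$ and $S_+=\beta u_+$. The horizontal segment from $\beta u_-$ to $\beta u_+$ corresponds to an arc $\gamma$ from $u_-$ to $u_+$. This arc contains no other turning point and is symmetric under $u\mapsto-\bar u$. On it, $\varphi=S_+-S$ is real and nonnegative.

Our contour consists of $\gamma$ and the two rays $u_\pm[1,\infty)$. These rays lie in the required decay sectors because $k>N$. On the right-hand ray we take the values of $S$ from below.

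### Step 5. Asymptotics

Define the Airy variable $\eta$ at $u_+$ by $\frac23\eta^{3/2}=-i(S-S_+)$. Then $\arg\eta=2\pi/3k$ on the right-hand ray, and $\eta\le0$ on $\gamma$. So $\operatorname{Re}\eta^{3/2}$ is monotone along the ray followed by $\gamma$.

Olver's simple turning point theorem [O, Ch. 11, Theorem 9.1] applies along such a path, away from $u_-$. It says that the decaying solution is a multiple of $(\eta')^{-1/2}\mathrm{Ai}(h^{-2/3}\eta)$, with error $O(h)$ relative to the Airy envelope, and it gives the corresponding estimate for the derivative. Its error-control integral converges because the potential is polynomial.

On the ray, $S=u^N/N+\text{a real constant}+o(1)$. Comparing with the normalization of $Y$, we obtain constants $M_h$ with
$$|M_h|=\sigma^{-\ell/2}\exp\bigl(-\beta\sin(\pi/k)/h\bigr)$$
for which the following two estimates hold. On the right half of the contour,
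$$|y_1|\le \mathrm{const}\cdot|M_h|\,|1+u^k|^{-1/4}e^{-\operatorname{Im}(S-S_+)/h}. \tag{13}$$
On compact subsets of the open arc $\gamma$, together with the differentiated formula,
$$y_1=2M_h(1+u^k)^{-1/4}\bigl(\cos(\varphi/h-\pi/4)+O(h)\bigr). \tag{14}$$

The midpoint $p$ of $\gamma$ lies on the imaginary axis. There $S'(p)$ is real and $\varphi(p)=\beta\cos(\pi/k)>0$. The Wronskian of $y_1$ and $y_N$ in the variable $u$ is the real number
$$-2\operatorname{Re}(\bar y_1y_1')(p)=\pm4|M_h|^2h^{-1}\bigl(\cos(2\varphi(p)/h)+O(h)\bigr).$$
It changes sign infinitely often as $h\to0$. So $C^0$ vanishes along a sequence $h\to0$, to which we now restrict.

Along this sequence $y_N=\theta_hy_1$. Comparing Cauchy data at $p$ gives $|\theta_h|=1$, so the mirror image of (13) holds on the left half of the contour. By (13), (14), dominated convergence and the Riemann–Lebesgue lemma,
$$\frac1{2M_h^2}\int u^dy_1^2\,du\longrightarrow\int_\gamma\frac{u^d\,du}{\sqrt{1+u^k}}=(u_+^{d+1}-u_-^{d+1})\int_0^1\frac{v^d\,dv}{\sqrt{1-v^k}}.$$
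For odd $d$, the factor in parentheses is $2i\sin(\pi(d+1)/k)$. It is nonzero when $d\not\equiv-1\pmod k$.

The leading monomials of $A$ and $B$ therefore dominate in (12), and
$$|C_sC_t|\asymp\sigma^{\deg A+\deg B+2}\,|M_h|^4.$$
By (11), the polynomial $q$ takes nonzero values that tend to zero along a sequence $\lambda\to\infty$. This is impossible. Proposition 8 follows, and with it Theorem C. ∎
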